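\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pv}{\operatorname{PV}}

\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\title{A direct proof of H\"older estimates for equations of fractional $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Lindgren's H\"older estimate for viscosity solutions of equations of fractional $p$-Laplace type whose kernels have no regularity in $x$. We compare $u(x)-u(z)$ with a small power of the distance from $(x,z)$ to a fixed point of the diagonal, and we apply the definition of viscosity solution once, to a quadratic polynomial. No oscillation lemma, rescaling of the kernel or iteration is needed. The proof covers the larger range $p>2/(2-s)$, as well as inhomogeneous equations with variable exponents.
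\end{abstract}

\section{Introduction}
This note concerns the interior regularity of bounded viscosity solutions of $Lu=f$, where
\begin{equation}\label{eq:L}
Lu\,(x)=\pv\int_{\R^n}J\big(u(x)-u(x+y)\big)K(x,y)\,dy,\qquad J(t)=|t|^{p-2}t.
\end{equation}
The choice $K(x,y)=|y|^{-n-sp}$ gives the fractional $p$-Laplacian. We write $B_r(x)$ for the open ball with centre $x$ and radius $r$, and $B_r=B_r(0)$. For each $x\in B_2$, the function $K(x,\cdot)$ is assumed to be measurable and to satisfy
\begin{equation}\label{eq:K}
\begin{aligned}
&K(x,y)=K(x,-y),\\
&\lambda|y|^{-n-sp}\leq K(x,y)\leq \Lambda|y|^{-n-sp} &&\text{for } y\in B_2,\\
&0\leq K(x,y)\leq M|y|^{-n-\gamma} &&\text{for } y\in\R^n\setminus B_{1/4},
\end{aligned}
\end{equation}
with positive constants $\lambda\leq\Lambda$, $M$ and $\gamma$. Nothing else is assumed about the dependence on $x$. The dimension $n$ is fixed throughout, and constants may depend on it.

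Our aim is a short, self-contained proof of the following result, which contains the main theorem of Lindgren's paper \cite[Theorem 1]{Lin16}.

\begin{thm}\label{thm:main}
Let $s\in(0,1)$ and $p>2/(2-s)$, and let $K$ satisfy \eqref{eq:K}. There are constants $\alpha=\alpha(\lambda,\Lambda,p,s)\in(0,1)$ and $C=C(\lambda,\Lambda,M,p,s,\gamma)$ such that every viscosity solution $u\in L^\infty(\R^n)$ of $Lu=0$ in $B_2$ satisfies
$$
\|u\|_{C^\alpha(B_1)}\leq C\|u\|_{L^\infty(\R^n)}.
$$
\end{thm}

The proof uses the equation at only one point, so the exponents may also change from point to point. In this way we recover \cite[Theorem 2]{Lin16} as well.

\begin{thm}\label{thm:main2}
Replace $s$ and $p$ in \eqref{eq:L} and \eqref{eq:K} by functions satisfying $0<s_0<s(x)<s_1<1$ and $1<p_0<p(x)<p_1<\infty$. Suppose that, for some $\tau>0$,
$$
(2-s(x))p(x)-2>\tau\quad\text{whenever } p(x)<2.
$$
If $f\in C(B_2)\cap L^\infty(B_2)$, then every viscosity solution $u\in L^\infty(\R^n)$ of $Lu=f$ in $B_2$ satisfies
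$$
\|u\|_{C^\alpha(B_1)}\leq C\left(\|u\|_{L^\infty(\R^n)}+\max\Big(\|f\|_{L^\infty(B_2)}^{\frac1{p_0-1}},\|f\|_{L^\infty(B_2)}^{\frac1{p_1-1}}\Big)\right).
$$
Here $\alpha\in(0,1)$ is determined by $\lambda,\Lambda,p_0,p_1,s_0,s_1$ and $\tau$, and $C$ by these together with $M$ and $\gamma$.
\end{thm}

\begin{rem}
In \cite{Lin16} it is assumed that $p\geq2$ or $p>1/(1-s)$. Either condition implies $p>2/(2-s)$. For variable exponents, the assumption there is $p(1-s)-1>\tau$ wherever $p<2$. This implies ours, since $(2-s)p-2=\big(p(1-s)-1\big)+(p-1)$.
\end{rem}

\subsection{Known results}
Viscosity solutions of equations of this type were studied by Ishii and Nakamura \cite{IN10}. For $p=2$, H\"older estimates with rough kernels go back to Bass and Levin \cite{BL02}, and Silvestre \cite{Sil06} found an analytic proof. He uses a bump function to prove an oscillation lemma, which is then rescaled and iterated while the tails are kept under control.

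The work closest to ours is \cite{Lin16}, where Silvestre's scheme is adapted to $p\neq2$. There one shows that $Lu$ is defined pointwise at contact points, estimates the nonlinear operator on the sum of $u$ and a bump function, deduces the oscillation lemma, and iterates. De Filippis and Palatucci \cite{DFP19} take the same route for double phase equations.

For weak solutions several proofs of H\"older continuity are available, see for example \cite{DKP16}, \cite{IMS16} and \cite{CDI24}. They require a divergence structure, which \eqref{eq:K} does not provide. For translation invariant equations, weak and viscosity solutions are compared by Korvenp\"a\"a, Kuusi and Lindgren \cite{KKL19}. The threshold $2/(2-s)$ appears in their work as the one above which $L$ can be evaluated on every $C^2$ test function.

Proving H\"older continuity by doubling the variables is an idea of Ishii and Lions \cite{IL90}. Barles, Chasseigne and Imbert \cite{BCI11} extended it to non-local equations, under continuity assumptions in $x$, and Biswas and Topp \cite{BT25} applied it to the fractional $p$-Laplacian. Related coupling arguments are used for jump processes in \cite{LW14} and for stochastic games in \cite{LP18}.

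\subsection{Comments on the proof}
We borrow two ideas. The first is the doubling of variables from \cite{IL90}. The second, from \cite{Sil06}, is that a set of substantial measure on which $u$ is small outweighs a slowly growing tail in the integral defining $L$.

What makes the proof short is the way these ideas are combined. In place of the usual function $|x-z|^\alpha$ plus a localizing term, we compare $u(x)-u(z)$ with a multiple of
$$
\big(|x-x_0|^2+|z-x_0|^2\big)^{\alpha/2}.
$$
If the comparison fails, the point $(x,z)$ where it fails the most selects a single scale $\rho$. Maximality bounds $u$ from above at all scales at once, and this replaces the induction. The bound carries a factor $\alpha$, and this replaces the small bump function. Finally, on half of an annulus of size $\rho$, the function $u$ is far from one of the two values $u(x)$ and $u(z)$. We use the equation at the corresponding point only. In particular, the kernels at $x$ and $z$ are never compared.

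\section{Viscosity solutions}
We use the notion of solution from \cite{Lin16}, which is modelled on \cite{CS09}.

\begin{de}\label{de:visc}
Let $u\in L^\infty(\R^n)$ be upper semicontinuous in $B_2$. We call $u$ a subsolution of $Lu=f$ in $B_2$ if $L\phi_r\,(x)\leq f(x)$ for every ball $B_r(x)\subset B_2$ and every $\phi\in C^2(B_r(x))$ with $\phi(x)=u(x)$ and $\phi\geq u$ in $B_r(x)$. Here $\phi_r$ equals $\phi$ in $B_r(x)$ and $u$ elsewhere. Supersolutions are defined with lower semicontinuity and the reverse inequalities, and a solution has both properties.
\end{de}

Thus a solution is continuous in $B_2$. After changing it on a null set outside $B_2$, we may assume that $|u|\leq\|u\|_{L^\infty(\R^n)}$ everywhere. The function $J$ is increasing, odd and positively homogeneous of degree $p-1$. Hence, if $u$ is a solution with right hand side $f$ and $N>0$, then $\pm u/N$ is a solution with right hand side $\pm N^{1-p}f$. We need no other facts about viscosity solutions.

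\section{H\"older regularity for constant exponents}\label{sec:const}
Put $\kappa=\min(p,2p-2)$. The assumption $p>2/(2-s)$ says exactly that $\kappa>sp$. The following elementary inequality takes care of the principal value. Estimates of this kind are standard, cf.\ \cite{Lin16} and \cite{KKL19}.

\begin{lem}\label{lem:q}
Let $q(h)=2a\cdot h+|h|^2$, where $a\in\R^n$ and $|a|\leq1$. Then
$$
0\leq J(q(h))+J(q(-h))\leq p\,3^p|h|^\kappa\quad\text{for }|h|\leq1.
$$
\end{lem}
\begin{proof}
Since $J$ is odd, the sum is the integral of $J'(t)=(p-1)|t|^{p-2}$ over the interval with centre $2a\cdot h$ and length $2|h|^2$. If $p\geq2$, we use that $|t|\leq3|h|$ on this interval and get the bound $2(p-1)3^{p-2}|h|^p$. If $p<2$, then $J'$ decreases with $|t|$. The integral is then at most the one over $[-|h|^2,|h|^2]$, which equals $2|h|^{2p-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
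We may assume that $u\not\equiv0$ and, after dividing by $2\|u\|_{L^\infty(\R^n)}$, that $|u|\leq1/2$. Fix $x_0\in B_1$ and set
$$
d(x,z)=\big(|x-x_0|^2+|z-x_0|^2\big)^{1/2},\qquad \Phi(x,z)=u(x)-u(z)-A\,d(x,z)^\alpha.
$$
The constants $\alpha\in(0,s]$ and $A\geq2$ are specified in \eqref{eq:choice} below, independently of $u$ and $x_0$. It suffices to show that $\Phi\leq0$ in $\R^n\times\R^n$. Indeed, evaluating $\Phi$ at $(x,x_0)$ and $(x_0,x)$ then gives $|u(x)-u(x_0)|\leq A|x-x_0|^\alpha$, and the theorem follows with $C=1+2A$.

\medskip
\noindent{\bf Step 1: The contact point.} Suppose that $\Phi$ is positive somewhere. We have $\Phi\leq0$ where $d\geq1/2$, and $\Phi$ is continuous on the compact set $\{d\leq1/2\}\subset B_2\times B_2$. So $\Phi$ attains a positive global maximum at some point $(x,z)$. With $\rho=d(x,z)$ and $m=A\rho^\alpha$, we have
$$
0<\rho<1/2,\qquad u(x)-u(z)>m.
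$$
Let $\mu=(u(x)+u(z))/2$. One of the sets $\{u\leq\mu\}$ and $\{u\geq\mu\}$ fills at least half of the annulus $B_{3\rho}(x_0)\setminus B_{2\rho}(x_0)$. Replacing $(u,x,z)$ by $(-u,z,x)$ if necessary, we may assume that it is the first. Let $E$ be the set of those $y$ for which $x+y$ lies in the annulus and $u(x+y)\leq\mu$. Since $|x-x_0|\leq\rho$,
\begin{equation}\label{eq:E}
E\subset B_{4\rho}\setminus B_\rho,\qquad |E|\geq\tfrac12|B_1|\rho^n,\qquad u(x+y)-u(x)\leq-\frac m2\ \text{ for }y\in E.
\end{equation}

\medskip
\noindent{\bf Step 2: Upper bounds for $u$.} For $y\in\R^n$ put $t=d(x+y,z)/\rho$. Then
$$
t^2=1+q(y/\rho),\qquad t\leq1+|y|/\rho,
$$
where $q$ is as in Lemma \ref{lem:q} with $a=(x-x_0)/\rho$. From $\Phi(x+y,z)\leq\Phi(x,z)$ and the concavity of $r\mapsto r^{\alpha/\eta}$ we get
$$
u(x+y)-u(x)\leq m(t^\alpha-1)\leq\frac{\alpha m}{\eta}(t^\eta-1)\quad\text{for every }\eta\geq\alpha.
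$$
The choices $\eta=2$ and $\eta=s$ give
\begin{align}
u(x+y)-u(x)&\leq\frac{\alpha m}{2}\,q(y/\rho)&&\text{for all }y,\label{eq:near}\\
u(x+y)-u(x)&\leq\frac{2\alpha m}{s}\,(|y|/\rho)^s&&\text{for }|y|\geq\rho.\label{eq:far}
\end{align}

\medskip
\noindent{\bf Step 3: The equation at $x$.} By \eqref{eq:near}, the polynomial $\phi$ given by $\phi(x+y)=u(x)+\frac{\alpha m}{2}q(y/\rho)$ touches $u$ from above at $x$. Definition \ref{de:visc}, applied in $B_\rho(x)\subset B_2$, yields
\begin{equation}\label{eq:test}
0\leq\pv\int_{\R^n}J\big(\phi_\rho(x+y)-u(x)\big)K(x,y)\,dy=I_1+I_2+I_3+I_4,
\end{equation}
where $I_1,\dots,I_4$ are the integrals over $B_\rho$, $E$, $B_2\setminus(B_\rho\cup E)$ and $\R^n\setminus B_2$. Note that $E\subset B_2$, since $4\rho<2$. Let $\omega=n|B_1|$ and
$$
Q=m^{p-1}\rho^{-sp}=A^{p-1}\rho^{\alpha(p-1)-sp}\geq A^{p-1},
$$
where the inequality holds because $\alpha\leq s$ and $\rho<1$.

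In $I_1$ we pair $y$ with $-y$ and apply Lemma \ref{lem:q}. In $I_2$, $I_3$ and $I_4$ we have $\phi_\rho(x+y)=u(x+y)$, and we use \eqref{eq:E}, \eqref{eq:far} and $|u|\leq1/2$, respectively. Together with \eqref{eq:K}, this gives
\begin{align*}
I_1&\leq p\,3^p\Lambda(\alpha m)^{p-1}\int_{B_\rho}\frac{(|y|/\rho)^\kappa}{|y|^{n+sp}}\,dy=\frac{p\,3^p}{\kappa-sp}\,\Lambda\omega\,\alpha^{p-1}Q,\\
I_2&\leq-\Big(\frac m2\Big)^{p-1}\frac{\lambda|E|}{(4\rho)^{n+sp}}\leq-8^{-n-p}\lambda|B_1|\,Q,\\
I_3&\leq\Lambda\Big(\frac{2\alpha m}{s}\Big)^{p-1}\int_{\R^n\setminus B_\rho}\frac{(|y|/\rho)^{s(p-1)}}{|y|^{n+sp}}\,dy\leq\Big(\frac2s\Big)^p\Lambda\omega\,\alpha^{p-1}Q,\\
I_4&\leq M\int_{\R^n\setminus B_2}\frac{dy}{|y|^{n+\gamma}}\leq\frac{M\omega}{\gamma}.
\end{align*}
Hence \eqref{eq:test} implies $(c_0-C_0\alpha^{p-1})\,Q\leq M\omega/\gamma$, where
\begin{equation}\label{eq:constants}
c_0=8^{-n-p}\lambda|B_1|,\qquad C_0=\Lambda\omega\left(\frac{p\,3^p}{\kappa-sp}+\Big(\frac2s\Big)^p\right).
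\end{equation}
Since $Q\geq A^{p-1}$, this is a contradiction if $\alpha\in(0,s]$ and $A\geq2$ are chosen so that
\begin{equation}\label{eq:choice}
C_0\alpha^{p-1}\leq\frac{c_0}2,\qquad \frac{c_0}2A^{p-1}>\frac{M\omega}{\gamma}.
\end{equation}
Thus $\Phi\leq0$, and the proof is complete.
\end{proof}

\section{Variable exponents}
Now $p$ and $s$ depend on $x$. The argument is the same, and we only have to check that $\alpha$ and $A$ can be chosen independently of the contact point.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Put $F=\|f\|_{L^\infty(B_2)}$ and
$$
N=2\|u\|_{L^\infty(\R^n)}+\max\Big(F^{\frac1{p_0-1}},F^{\frac1{p_1-1}}\Big).
$$
We may assume that $N>0$. Since $p_0<p(x)<p_1$, we have $F\leq N^{p(x)-1}$ for every $x\in B_2$. After dividing $u$ by $N$, we may therefore assume that $|u|\leq1/2$ and $|f|\leq1$. These conditions are preserved when $(u,f)$ is replaced by $(-u,-f)$. Let
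$$
\sigma=\min\big(\tau,2(1-s_1)\big),\quad c_1=8^{-n-p_1}\lambda|B_1|,\quad C_1=\Lambda\omega\left(\frac{p_13^{p_1}}{\sigma}+\Big(\frac2{s_0}\Big)^{p_1}\right),
$$
and choose $\alpha\in(0,s_0]$ and $A\geq2$ so that
\begin{equation}\label{eq:choice2}
C_1\alpha^{p_0-1}\leq\frac{c_1}2,\qquad\frac{c_1}2A^{p_0-1}>1+\frac{M\omega}{\gamma}.
\end{equation}

Fix $x_0\in B_1$, define $\Phi$ as in Section \ref{sec:const}, and suppose that $\Phi$ is positive somewhere. Step 1 does not involve $p$ or $s$, and it produces a point $x$ and a set $E$ as before. We carry out Steps 2 and 3 with the numbers $p=p(x)$ and $s=s(x)$, for which $\kappa-sp\geq\sigma$. The only change is that the left hand side of \eqref{eq:test} is now $-1$, because $L\phi_\rho\,(x)\leq f(x)\leq1$. We obtain
$$
(c_0-C_0\alpha^{p-1})\,Q\leq1+\frac{M\omega}{\gamma},
$$
with $c_0$ and $C_0$ as in \eqref{eq:constants}. But $c_0\geq c_1$, $C_0\leq C_1$, $\alpha^{p-1}\leq\alpha^{p_0-1}$ and $Q\geq A^{p_0-1}$, so this contradicts \eqref{eq:choice2}. Hence $\Phi\leq0$ for every $x_0\in B_1$, and the original function satisfies $\|u\|_{C^\alpha(B_1)}\leq(1+A)N$.
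\end{proof}

\end{document}
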